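\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\def\pa{\partial}

\begin{document}
\title{A note on sharp weights in integrated decay for the wave equation
on Schwarzschild and Kerr backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all radial weights for which solutions of $\Box_g\psi=0$ on a Kerr
exterior with $|a|<M$ satisfy an integrated local energy decay estimate without
loss of derivatives. The best constant in the estimate is comparable to the
supremum of the integrals of the weight along null geodesics. In particular, a
monotone weight $\varpi(|r-3M|)$ is allowed at the Schwarzschild photon sphere if
and only if $\int_0^1\varpi(s)\,ds/s<\infty$. The characterisation fails for
non-radial weights and, for the energy used here, when $|a|=M$.
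\end{abstract}

In~\cite{note}, Dafermos and Rodnianski bounded a weighted spacetime integral of
the derivatives of a solution of
\begin{equation}\label{wave}
\Box_g\psi=0
\end{equation}
on Schwarzschild by the initial energies of $\psi$ and of its angular derivatives.
Their weight on the top order term vanishes like $(r-3M)^2$ at the photon sphere.
Unlike the earlier arguments of~\cite{bs,redshift}, their proof uses no spherical
harmonics.

Estimates of this type have since been improved in several directions. Marzuola,
Metcalfe, Tataru and Tohaneanu~\cite{mmtt} found a first order current which needs
no commutation, and Holzegel, Mavrogiannis and Velozo Ruiz~\cite{hmv} found simple
currents whose boundary terms are controlled by the conserved energy alone.
Integrated decay on Kerr was proven for $|a|\ll M$ in~\cite{ab,partI,tt} and for
$|a|<M$ by Dafermos, Rodnianski and Shlapentokh-Rothman~\cite{partIII}. He and
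Klainerman~\cite{hk} have now reached the full subextremal range by physical space
methods. The strongest weight at the photon sphere known to us is
$(1-\log|1-3M/r|)^{-2}$, which was obtained in~\cite{mmtt} by a WKB analysis;
see~\cite{toh} for a microlocal version with $|a|\ll M$. That some degeneration is
necessary follows from the Gaussian beam constructions of~\cite{ralston,sbierski}.

In this paper we find exactly which weights are possible. Let $e[\psi]$ be the
energy density, which for $a=0$ is that of the conserved energy. We show that, for
all $|a|<M$ and \emph{every} measurable $w(r)\ge0$,
\[
\sup_\psi\ \frac{\int_{-\infty}^\infty\big(\int_{t={\rm const}}w\,e[\psi]\big)\,dt}
{\int_{t=0}e[\psi]}
\ \approx\ \sup_\gamma\int_\gamma w\,dt ,
\]
where $\gamma$ ranges over the null geodesics on which $r$ is not constant, and the
implied constants do not depend on $w$. Thus geometric optics is the only
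obstruction, whether at the trapped set, at the horizon or at infinity.
Theorem~\ref{main} of Section~\ref{estsec} gives this with independent weights on
the time, radial and angular derivatives. By Corollary~\ref{dini}, the exponent $-2$
of~\cite{mmtt} can be replaced by $-1-\epsilon$ but not by $-1$, and the same holds
at the edges of the photon region of Kerr. Theorem~\ref{micro} is a frequency
localised estimate which also gives information inside the photon region.

The Euclidean model for our result is the radial case of the Mizohata--Takeuchi
conjecture, proven by Barcel\'o, Ruiz and Vega~\cite{brv} and by Carbery and
Soria~\cite{cs}. As in~\cite{brv}, the main work is a pointwise bound for solutions
of a radial o.d.e., uniform in all parameters. See Propositions~\ref{crude}
and~\ref{sharp}. The closest precursor of the second of these is the analysis near
$r=3M$ in~\cite{mmtt}. The bounds are summed using the scattering theory
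of~\cite{scat}, which we take as an input.

Neither the restriction to radial weights nor the restriction to $|a|<M$ can be
dropped. See Section~\ref{comments}.

\section{Energies, null geodesics and the radial equation}

We set $M=1$ and assume $|a|<1$ unless stated otherwise. The constants $c$, $C$ and
those implicit in $\lesssim$, $\approx$ depend only on $a$. Put
\[
r_\pm=1\pm\sqrt{1-a^2},\qquad \Delta=(r-r_+)(r-r_-),\qquad
\rho^2=r^2+a^2\cos^2\theta,
\]
and define $r^*$ by $dr^*=(r^2+a^2)\Delta^{-1}dr$, $r^*(3)=0$. On the exterior
$\mathcal D=\mathbb R\times(r_+,\infty)\times\mathbb S^2$ we have
\[
\rho^2g^{-1}=-\frac{\big((r^2+a^2)\pa_t+a\pa_\varphi\big)^2}{\Delta}
+\Delta\pa_r^2+\pa_\theta^2+\Big(a\sin\theta\,\pa_t+\frac{\pa_\varphi}{\sin\theta}\Big)^2 .
\]
The vector field $W=\pa_t+a(r^2+a^2)^{-1}\pa_\varphi$ is timelike in $\mathcal D$.

Throughout, $\psi$ is a complex solution of \eqref{wave} with smooth compactly
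supported data on $\{t=0\}\cap\mathcal D$. Define
\[
e_1=|W\psi|^2,\quad e_2=|\pa_{r^*}\psi|^2,\quad
e_3=\frac{\Delta}{(r^2+a^2)^2}\Big(|\pa_\theta\psi|^2
+\Big|a\sin\theta\,\pa_t\psi+\frac{\pa_\varphi\psi}{\sin\theta}\Big|^2\Big).
\]
Let $dA$ be the measure of the unit sphere and $d\nu=(r^2+a^2)\,dr^*dA$. For a triple
$w=(w_1,w_2,w_3)$ of nonnegative measurable functions of $r$, set
\[
E[\psi]=\int_{t=0}(e_1+e_2+e_3)\,d\nu,\qquad
I_w[\psi]=\int_{\mathcal D}\sum_iw_ie_i\,d\nu\,dt .
\]
For $a=0$, $E$ is twice the conserved energy. The radial speed of a null geodesic
$\gamma$ is $v=|g(\dot\gamma,\pa_{r^*})|/|g(\dot\gamma,W)|\in[0,1]$. We shall compare
\[
\mathcal C(w)=\sup_{\psi\ne0}\frac{I_w[\psi]}{E[\psi]}
\qquad\text{and}\qquad
\mathcal G(w)=\sup_\gamma\int_\gamma\big(w_1+v^2w_2+(1-v^2)w_3\big)\,dt .
\]
The second supremum is over null geodesics in $\mathcal D$ with $r$ nonconstant. The
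radii of the remaining, \emph{spherical}, null geodesics form a compact interval
$\mathcal P\subset(r_+,4]$, which is $\{3\}$ when $a=0$; see~\cite{teo}.

Call $(\omega,m,L)\in\mathbb R^2\times[0,\infty)$, $(\omega,L)\neq(0,0)$,
\emph{admissible} if
\begin{equation}\label{adm}
|m-a\omega\sin^2\theta|\le\sqrt L\,\sin\theta\qquad\text{for some }\theta\in[0,\pi].
\end{equation}
These are precisely the possible values of the energy, angular momentum and Carter
constant of a null geodesic. Put
\[
P=(r^2+a^2)\omega-am,\qquad h_0=\Delta L/P^2 .
\]
We call the triple \emph{generic} if $\omega P(r_+)\ne0$. The geodesic equations
\[
\rho^4\dot r^2=P^2(1-h_0),\qquad
\rho^2\dot t=(r^2+a^2)P/\Delta+a(m-a\omega\sin^2\theta),
\]
together with $|a|\sqrt\Delta\le\frac12(r^2+a^2)$, give
\begin{equation}\label{speed}
v=\sqrt{1-h_0},\qquad \tfrac12\le v\,|dt/dr^*|\le\tfrac32 .
\end{equation}
Fix $\theta$ as in \eqref{adm}, and evaluate $\rho$ at this $\theta$. Then
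\begin{equation}\label{Prho}
|P-\rho^2\omega|\le|a|\sqrt L .
\end{equation}
Moreover, for every $\lambda$ the \emph{shifted} triple
$(\omega+\lambda,m+\lambda a\sin^2\theta,L)$ satisfies \eqref{adm}. The shift replaces
$P$ by $P+\lambda\rho^2$, and hence $h_0$ by
\begin{equation}\label{shift}
\tilde h_0=h_0\,(1+\lambda\rho^2/P)^{-2}.
\end{equation}

We next recall Carter's separation (see~\cite[Section~5]{partIII}). For real $\omega$ let
$Y_{m\ell}(a\omega,\theta)e^{im\varphi}$ be the orthonormal eigenbasis of
$L^2(\mathbb S^2)$ for
\[
-\frac1{\sin\theta}\pa_\theta\sin\theta\,\pa_\theta+\Big(\frac m{\sin\theta}-a\omega\sin\theta\Big)^2,
\]
with eigenvalues $L=L_{m\ell}(a\omega)$. It depends smoothly on $\omega$. Since $L$ is at
least the mean of the last term with respect to $|Y_{m\ell}|^2dA$, the triple
$(\omega,m,L)$ is admissible and generic for all but at most two $\omega$. As recalled in
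Section~\ref{bdry}, $\psi$ and its derivatives are square integrable over
$t\in\mathbb R$, locally in $r$. Thus
\[
\psi=\frac1{\sqrt{2\pi}}\int\sum_{m,\ell}R_{m\ell}(\omega,r)Y_{m\ell}e^{im\varphi-i\omega t}d\omega,
\qquad \Delta\pa_r(\Delta\pa_rR)+(P^2-\Delta L)R=0 .
\]
No cutoff in time is made, so the o.d.e.\ is homogeneous.

It is convenient to use the variables
\[
d=r_+-r_-,\quad p=r-r_-,\quad \sigma=\frac{r-r_+}p,\quad
z=\log(r-r_+),\quad x=e^z+zd .
\]
Then $\Delta=\sigma p^2$, $p\approx r$, $dx=p\,dz\approx dr^*$ and
$1+|x|\approx1+|r^*|$. A prime denotes $d/dx=\sigma\,d/dr$. Since $p''=\sigma d/p^2$, the
function $u=pR$ satisfies
\begin{equation}\label{ode}
u''+Qu=0,\qquad Q=k^2-V=k^2(1-h),
\end{equation}
where
\[
k=\frac P{p^2},\qquad V=\frac{\sigma(L+1-\sigma)}{p^2},\qquad
h=\frac{(r-r_+)(pL+d)}{P^2}\ \ge h_0 .
\]
By Plancherel's theorem,
\begin{equation}\label{planch}
I_w[\psi]\approx\int\sum_{m,\ell}\int
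\Big(w_1k^2|u|^2+w_2\Big|u'-\frac{\sigma u}p\Big|^2+w_3h_0k^2|u|^2\Big)dr^*\,d\omega .
\end{equation}

\section{The shape of the potential}

In this section $H$ denotes either $h$, or $h_0$ with $L>0$. Thus $H=B/P^2$, where
$B=(r-r_+)(pL+\iota d)$ and $\iota\in\{0,1\}$. We put $H=\infty$ where $P=0$.

\begin{proposition}\label{shape}
For every admissible triple the following hold.
\begin{enumerate}
\item[(i)] For each $s>0$, the set $\{H>s\}\subset(r_+,\infty)$ is an interval, possibly empty.
\item[(ii)] On $\{h_0\le8\}$ we have $|P_z|+|P_{zz}|\lesssim\sqrt\sigma\,|P|$, and on each
component of this set the total variation of $\log|k|$ is $\lesssim1$.
\item[(iii)] If the triple is generic, $H$ increases from $0$ to a maximum, attained at a
point $r_\sharp$, and then decreases to $0$. With $H_\sharp=\min(8,H(r_\sharp))$,
\[
H_z^2\approx H_\sharp-H,\qquad |H_{zz}|\lesssim1\qquad\text{on }\{\tfrac14\le H\le4\}.
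\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The polynomial $F=sP^2-B$ has leading term $s\omega^2r^4$ and no cubic term, and
$F(r_+)\ge0$. If $\omega=0$ then $F$ is concave and the claim is clear. If $\omega\neq0$ and
$\{F<0\}\cap(r_+,\infty)$ were disconnected, $F$ would have four roots in $[r_+,\infty)$,
counted with multiplicity. This is impossible, since the roots sum to zero.

(ii) On $\{h_0\le8\}$ we have $\sqrt L\lesssim|P|/\sqrt\Delta$, so \eqref{Prho} gives
$r|\omega|\lesssim|P|/\sqrt\Delta$. The first claim follows from $P_z=2\omega re^z$. Using
\eqref{Prho} again,
\[
\big|\pa_r\log|k|\big|=\frac{2|rp\,\omega-P|}{p|P|}\lesssim\frac{r|\omega|+\sqrt L}{r|P|}
\lesssim\frac1{r\sqrt\Delta}.
\]
This is integrable on $(r_+,\infty)$ because $|a|<1$.

(iii) The first statement follows from (i), as $H$ is a nonconstant rational function
tending to $0$ at both ends. We claim that on $\{\frac18\le H\le8\}$
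\begin{equation}\label{nondeg}
|H_z|+|H_{zz}|\lesssim1,\qquad H_{zz}\le-c+C|H_z| .
\end{equation}
The first bound follows from (ii) and $1\le B_z/B\le2$, $0\le B_{zz}/B\le4$. For the second,
it suffices to consider a point $r$ where $|H_z|\le H/2$. From $H_z/H=B_z/B-2P_z/P$ we get
$P_z/P\ge\frac14$. Hence $\omega^2r^2e^{2z}\ge P^2/64$ and, by (ii), $e^z/r\approx\sigma\gtrsim1$.
Take $s=H(r)$ in the definition of $F$, so that $F(r)=0$. Taylor's formula at $r$ gives
\[
0\le F(r_+)=-e^zF_r+\tfrac12e^{2z}F_{rr}-s\omega^2e^{3z}(4r-e^z).
\]
Therefore $F_{zz}-3F_z\ge6s\omega^2re^{3z}\gtrsim P^2$. At the point $r$ we have $F_z=-P^2H_z$
and $F_{zz}=-P^2H_{zz}-4PP_zH_z$, and \eqref{nondeg} follows.

On either monotone branch of $H$, regard $H_z^2$ as a function of $\eta=H_\sharp-H\ge0$. Its
derivative is $-2H_{zz}$. By \eqref{nondeg} this is bounded, and is at least $c$ wherever
$|H_z|\le c/2C$. Thus $H_z^2\gtrsim\eta$. If $H(r_\sharp)\le8$, then $H_z=0$ at $\eta=0$, so also
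$H_z^2\lesssim\eta$. Otherwise $\eta\ge4$ on $\{H\le4\}$, and the upper bound is contained in
\eqref{nondeg}.
\end{proof}

For a generic triple, we call a component of $\{\frac14\le H\le4\}$ a \emph{window}. There are
at most two. By (iii), $|dz|\approx|dH|/\sqrt{H_\sharp-H}$ on a window, so its $z$-length is
$\lesssim1$. By (ii), $p$ and $|k|$ are comparable to constants on it.

By (i), $r$ has at most one turning point along a non-spherical null geodesic. Also,
$\{h_0<1\}$ has at most two components, each swept out by such a geodesic. In view of
\eqref{speed},
\begin{equation}\label{geo}
\mathcal G(w)\approx\sup_{(\omega,m,L)\ {\rm admissible}}\ \int_{\{h_0<1\}}
\frac{w_1+(1-h_0)w_2+h_0w_3}{\sqrt{1-h_0}}\,dr^* .
\end{equation}

\section{Pointwise bounds}

Fix a generic admissible triple and a solution $u$ of \eqref{ode}. Put
\[
S=|u'|^2+Q|u|^2,\qquad \mathcal A=\lim_{x\to-\infty}S+\lim_{x\to+\infty}S .
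\]
The limits exist because $Q'$ is integrable and $Q$ has positive limits at both ends. Both
$S$ and $\mathcal A$ are sums of the corresponding quantities for the real and imaginary parts of
$u$. In the proofs we may therefore take $u$ real and not identically zero. Let
$Z_j=\{j\le z\le j+1\}$.

\begin{proposition}\label{crude}
We have $|u'|^2\lesssim\mathcal A$ and $|u|^2\lesssim\mathcal A(1+|x|)^2$ everywhere. Moreover,
\[
\sup_{\{h\le1/2\}}k^2|u|^2+\sum_{j\in\mathbb Z}\ \sup_{Z_j\cap\{h\ge2\}}V|u|^2\lesssim\mathcal A .
\]
\end{proposition}

\begin{proof}
We begin with a variant of Sonin's monotonicity argument~\cite[\S7.31]{szego}. On
$\{r\le r_\sharp,\ h\le1\}$ we have $h'\ge0$, so $S'=Q'u^2\le|(\log k^2)'|\,S$. By
Proposition~\ref{shape}(ii),
\begin{equation}\label{sonin}
S(x)\lesssim S(\tilde x)\qquad\text{for }\tilde x\le x\text{ in }\{r\le r_\sharp,\ h\le1\}.
\end{equation}
The mirror image of this holds for $r\ge r_\sharp$. Hence $S\lesssim\mathcal A$ on $\{h\le1\}$, which
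gives the bound for $k^2u^2$.

On the interval $\{h\ge1\}$ we have $u''=|Q|u$. So $|u|$ is convex, $uu'$ is increasing, and $u$
has at most one zero. Since $(u'^2)'=2|Q|uu'$, for each interval $J\subset\{h\ge1\}$ we obtain
\begin{equation}\label{maxp}
\sup_J|u'|=\max_{\pa J}|u'|,\qquad \int_J|Q||u|\,dx=\int_J|u''|\,dx\le4\sup_J|u'| .
\end{equation}
In particular $u'^2\lesssim\mathcal A$ everywhere.

Suppose $h(x_0)\ge2$, and let $J(x_0)=\{|x-x_0|\le cp(x_0)\}$. For small $c$,
Proposition~\ref{shape}(iii) gives $h\ge\frac32$ on $J(x_0)$. As $|\pa_z\log V|\lesssim1$, we have
$|Q|\approx V(x_0)$ there. By convexity, $|u(x_0)|$ is at most the mean of $|u|$ over $J(x_0)$. Thus
\begin{equation}\label{mean}
(pV|u|)(x_0)\lesssim\int_{J(x_0)}|Q||u|\,dx\lesssim\sqrt{\mathcal A}.
\end{equation}

We claim that $|u|\lesssim p\sqrt{\mathcal A}$ at any point where $p^2V\ge\frac14$. Since windows
have bounded length, there is a point at bounded $z$-distance with $h\le\frac12$ or $h\ge2$, and
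$p^2V\gtrsim1$ there. At that point the bound follows from $Vu^2\le k^2u^2\lesssim\mathcal A$ in the
first case, and from \eqref{mean} in the second. Integrating $u'$ over an $x$-distance
$\lesssim p$ proves the claim.

Let $z_L\le\log d$ be the point where $\sigma=1/(2L+2)$. Then $p^2V\ge\frac14$ at $z_L$. If $L\ge1$,
the same is true for all $z\ge z_L$. If $L<1$, then $|z_L|\lesssim1$ and we integrate $u'$ from $z_L$.
In either case
\[
|u|\lesssim p\sqrt{\mathcal A}\quad(z\ge z_L),\qquad
|u|\lesssim(1+z_L-z)\sqrt{\mathcal A}\quad(z\le z_L).
\]
This gives $|u|\lesssim(1+|x|)\sqrt{\mathcal A}$.

It remains to bound the sum. For $z\le z_L$ we have $V\lesssim e^{z-z_L}$, so this region
contributes $\lesssim\mathcal A$. For $z\ge z_L$ and $h\ge2$, \eqref{mean} gives
\[
(Vu^2)(x_0)\lesssim\sqrt{\mathcal A}\int_{J(x_0)}|Q||u|\,dx .
\]
If one point $x_0$ is taken from each $Z_j$, the intervals $J(x_0)\subset\{h\ge1\}$ have bounded
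overlap. We conclude by \eqref{maxp}.
\end{proof}

We turn to the region $\frac12\le h\le2$, which contains the turning points. Write $f=1-h$.

\begin{proposition}\label{sharp}
Let $\Gamma$ be a window of $h$ which meets $\{h\ge\frac12\}$. Either $k^2|u|^2\lesssim\mathcal A$ on
$\Gamma$, or there is $\delta\in(0,\frac1{10}]$ such that, on $\Gamma$, we have $0\le h-h_0\le\delta/2$ and
\[
k^2|u|^2\lesssim\mathcal A\cdot
\begin{cases}
f^{-1/2}&\text{if }f\ge\delta,\\
\delta^{-1/2}&\text{if }-2\delta\le f\le\delta,\\
\delta^{1/2}|f|^{-1}&\text{if }-1\le f\le-2\delta .
\end{cases}
\]
\end{proposition}

\begin{proof}
Let $p_0$, $k_0$ be the values of $p$, $|k|$ at a point of $\Gamma$, and put $N=p_0k_0$. At an
endpoint of $\Gamma$ with $h=\frac14$ we have $k^2u^2\lesssim\mathcal A$. Integrating $u'$ gives
$k_0|u|\lesssim(1+N)\sqrt{\mathcal A}$ on $\Gamma$. So the first alternative holds if $N$ is bounded,
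and we may assume $N$ large.

Let $f_\sharp=1-h_\sharp$, $b=\max(-f_\sharp,0)$ and $\delta=N^{-1}+(b/N^2)^{1/3}$. Then
$\delta\le\frac1{10}$ and
\begin{equation}\label{delta}
N\delta\ge1,\qquad b\le N^2\delta^3\lesssim\delta+b .
\end{equation}
Also $h-h_0=\sigma d/(p^3k^2)\lesssim N^{-2}$, which is at most $\delta/2$ for large $N$.

In the variable $y=x/p_0$ the equation is $u_{yy}+qu=0$, with $q=N^2(k/k_0)^2f$. By
Proposition~\ref{shape}, $(k/k_0)^2\approx1$ has two bounded $y$-derivatives, and
\[
|f_{yy}|\lesssim1,\qquad f_y^2\approx f-f_\sharp\le f+b .
\]

\emph{The region $f\ge\delta$.} We use the Liouville--Green approximation~\cite[Chapter~6]{olver}
in the following form. With $\Upsilon=q^{-1/4}$, the quantity
\[
\mathcal J=(\Upsilon u_y-\Upsilon_yu)^2+\Upsilon^{-2}u^2
\]
satisfies $|\mathcal J_y|\le|\Upsilon\Upsilon_{yy}|\,\mathcal J$. Here
$|\Upsilon\Upsilon_{yy}|\lesssim N^{-1}(f^{-3/2}+bf^{-5/2})$, so by \eqref{delta}
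\[
\int_{\{f\ge\delta\}}|\Upsilon\Upsilon_{yy}|\,dy
\lesssim\frac1N\int_{\max(\delta,f_\sharp)}^\infty\frac{f^{-3/2}+bf^{-5/2}}{\sqrt{f-f_\sharp}}\,df
\lesssim\frac1{N\delta}+\frac{\sqrt b}{N\delta^{3/2}}\lesssim1 .
\]
Similarly $|\Upsilon\Upsilon_y|\lesssim N^{-1}f^{-3/2}\sqrt{f+b}\lesssim1$, and therefore
$\mathcal J\approx p_0^2S/(N\sqrt f)$. Each component of $\Gamma\cap\{f\ge\delta\}$ contains a point with
$h=\frac14$, where $S\lesssim\mathcal A$. It follows that $S\lesssim\mathcal A\sqrt f$ on this set. This
gives the first bound, and finishes the proof if $f\ge\delta$ throughout $\Gamma$.

\emph{The derivative for $f\le\delta$.} We claim that
\begin{equation}\label{der}
u'^2\lesssim\mathcal A\sqrt\delta\qquad\text{on }\Gamma\cap\{-2\le f\le\delta\}.
\end{equation}
For $0\le f\le\delta$ this follows from \eqref{sonin} and its mirror image, starting from $f=\delta$.
If $h(r_\sharp)\le4$, both endpoints of $\{h\ge1\}$ lie in $\Gamma$, and \eqref{maxp} gives the claim.
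If $h(r_\sharp)>4$, the interval $\Gamma\cap\{3\le h\le4\}$ has $x$-length $\gtrsim p_0$, and
$k_0^2u^2\lesssim\mathcal A$ on it by Proposition~\ref{crude}. By the mean value theorem it contains a
point where $u'^2\lesssim\mathcal A/N^2\le\mathcal A\sqrt\delta$. We apply \eqref{maxp} between this point
and the point of $\Gamma$ where $f=0$.

\emph{The region $-2\delta\le f\le\delta$.} Since $|dy|\approx|df|/\sqrt{f-f_\sharp}$, its $y$-length is
$\lesssim\delta/\sqrt{\delta+b}$. By \eqref{delta} this is $\lesssim1/(N\sqrt\delta)$. Integrating \eqref{der}
from a point with $f=\delta$ gives $k_0|u|\lesssim\sqrt{\mathcal A}\,\delta^{-1/4}$.

\emph{The region $-1\le f\le-2\delta$.} Fix a point $y_0$ and let $s=-f(y_0)$. Where $f\le0$ we have
$|f_y|\lesssim\sqrt b$. Hence $s/2\le-f\le3s/2$ for $|y-y_0|\le cs/\sqrt b$. By \eqref{delta}, this radius is
at least $c/(N\sqrt s)$, and $|q|\approx N^2s$ on the interval. The convexity of $|u|$, \eqref{maxp} and
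\eqref{der} give
\[
N\sqrt s\,|u(y_0)|\lesssim\int_{|y-y_0|\le cs/\sqrt b}|qu|\,dy\lesssim p_0\sqrt{\mathcal A}\,\delta^{1/4}.
\]
This is the third bound.
\end{proof}

\section{Integration against a weight}

\begin{proposition}\label{weights}
For every generic admissible triple and every solution of \eqref{ode},
\[
\int\Big(w_1k^2|u|^2+w_2\Big|u'-\frac{\sigma u}p\Big|^2+w_3h_0k^2|u|^2\Big)dr^*
\lesssim\mathcal G(w)\,\mathcal A .
\]
\end{proposition}

\begin{proof}
Taking $L=0$ in \eqref{geo} shows that $\int(w_1+w_2)\,dr^*\lesssim\mathcal G(w)$. By
Proposition~\ref{crude}, $|u'-\sigma u/p|^2\lesssim\mathcal A$ everywhere, and this bounds the $w_2$ term.
On $\{h\le\frac12\}$ we have $k^2|u|^2\lesssim\mathcal A$ and $h_0\le\frac12$. The other two terms are then
bounded on this set by \eqref{geo}, applied to the given triple.

On $\{h\ge\frac12\}$ both $k^2$ and $h_0k^2$ are at most $2V$. With $d\mu=(w_1+w_3)\,dr^*$, it thus
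suffices to prove
\begin{equation}\label{goal}
\int_{\{h\ge1/2\}}V|u|^2\,d\mu\lesssim\mathcal G(w)\,\mathcal A .
\end{equation}
We first show that, for each $j$, each window $\Gamma$ of $h$ and each $s>0$,
\begin{equation}\label{morrey}
\mu(Z_j)\lesssim\mathcal G(w),\qquad
\mu\big(\Gamma\cap\{|1-h_0|\le s\}\big)\lesssim\sqrt s\,\mathcal G(w).
\end{equation}
Given any radius, take $\omega=1$, $m=0$ and choose $L$ so that $h_0=\frac12$ at that radius. For this
triple $\frac14\le h_0\le\frac34$ on a $z$-interval of length $c$ centred there. So \eqref{geo} gives the
first bound.

The first bound implies the second unless $s$ is small. On $\Gamma$, the function $\rho^2/P$ has a
fixed sign and is comparable to a constant. We can therefore choose $\lambda$ with
$2s\le\lambda\rho^2/P\lesssim s$ on $\Gamma$. For small $s$, \eqref{shift} shows that $\frac12\le\tilde h_0<1$ and
$1-\tilde h_0\lesssim s$ on $\Gamma\cap\{|1-h_0|\le s\}$. Now apply \eqref{geo} to the shifted triple.

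By \eqref{morrey} and Proposition~\ref{crude}, the part of \eqref{goal} where $h\ge2$ is bounded as
required. So is the part in a window satisfying the first alternative of
Proposition~\ref{sharp}. Consider the set $\{\frac12\le h\le2\}$ in a window satisfying the second. Here
$V\approx k^2$. Where $f\ge\delta$ we have $1-h_0\approx f$ and $h_0\ge\frac14$, so
$\int f^{-1/2}d\mu\lesssim\mathcal G(w)$ by \eqref{geo}. The rest is covered by $\{-2\delta\le f\le\delta\}$ and the
sets $\{2^n\delta\le-f\le2^{n+1}\delta\}$, $n\ge1$. By \eqref{morrey}, these contribute at most a constant times
\[
\mathcal A\,\mathcal G(w)\sum_{n\ge0}\frac{\delta^{1/2}}{2^n\delta}\,(2^n\delta)^{1/2}
\lesssim\mathcal A\,\mathcal G(w).\qedhere
\]
\end{proof}

\section{Amplitudes at the boundary}\label{bdry}

Let $\Omega_H=a/(r_+^2+a^2)$ and $K=\pa_t+\Omega_H\pa_\varphi$. We use the following results of
Dafermos, Rodnianski and Shlapentokh-Rothman, valid for $|a|<1$ and our class of solutions.
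\begin{enumerate}
\item[(A)] On $\{t\ge0\}$, $r\psi$ is bounded, and $\psi$ and all its derivatives are square
integrable over each compact range of $r$ in $(r_+,\infty)$
\cite[Theorem~3.2 and Corollary~3.1]{partIII}.
\item[(B)] The solution extends smoothly to the future horizon $\mathcal H^+$, the radiation field
$\Psi(\tau,\theta,\varphi)=\lim_{r\to\infty}r\psi(\tau+r^*,r,\theta,\varphi)$ exists, and
\[
\int_{\mathcal H^+}|K\psi|^2\,d\tau\,dA+\int|\pa_\tau\Psi|^2\,d\tau\,dA\lesssim E[\psi],
\]
where $\tau=t+r^*$ on $\mathcal H^+$. This is the boundedness of the forward map in the degenerate
energy theory of~\cite[Section~2]{scat}.
\end{enumerate}
The energy in~\cite{scat} is the flux associated to a stationary timelike vector field which
equals $K$ near the horizon and $\pa_t$ near infinity. It is comparable to $E$, since
$K-W=O(\Delta)\pa_\varphi$ near the horizon and $\pa_t-W=O(r^{-2})\pa_\varphi$ near infinity. The isometry
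$(t,\varphi)\mapsto(-t,-\varphi)$ preserves $E$, so (A) and (B) also hold towards the past.

\begin{proposition}\label{amp}
The coefficients $u=pR_{m\ell}(\omega,\cdot)$ of $\psi$ satisfy
$\int\sum_{m,\ell}\mathcal A\,d\omega\lesssim E[\psi]$.
\end{proposition}

\begin{proof}
Put $\omega_+=\omega-m\Omega_H$. For $\omega\omega_+\ne0$, the standard asymptotics of the radial equation are
\[
\sqrt{r^2+a^2}\,R=
\begin{cases}
\alpha_+e^{i\omega r^*}+\alpha_-e^{-i\omega r^*}+o(1),&r^*\to\infty,\\
\beta_+e^{i\omega_+r^*}+\beta_-e^{-i\omega_+r^*}+o(1),&r^*\to-\infty,
\end{cases}
\]
and these may be differentiated. Thus
\[
\mathcal A\approx\omega^2\big(|\alpha_+|^2+|\alpha_-|^2\big)+\omega_+^2\big(|\beta_+|^2+|\beta_-|^2\big).
\]
Fix $m,\ell$. On compact subsets of $\{\omega\omega_+\ne0\}$ the asymptotics of a basis of solutions are
uniform in $\omega$. By (A), $\alpha_\pm$ and $\beta_\pm$ therefore lie in $L^2(d\omega)$ on such sets, and the
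errors tend to zero in that space.

Let $\chi\in C_c^\infty(\{\omega\omega_+\neq0\})$ and
$G=(2\pi)^{-1/2}\int\chi(\omega)Y_{m\ell}e^{im\varphi-i\omega\tau}d\omega$. Then $G$ decays rapidly in $\tau$, and by
Parseval's identity
\[
\int\sqrt{r^2+a^2}\,\psi(\tau+r^*,r,\theta,\varphi)\,\overline G\,d\tau\,dA
=\int e^{-i\omega r^*}\sqrt{r^2+a^2}\,R\,\overline\chi\,d\omega .
\]
Let $r\to\infty$. The left side tends to $\int\Psi\overline G$ by dominated convergence. The right side
tends to $\int\alpha_+\overline\chi$ by the Riemann--Lebesgue lemma. Replacing $\chi$ by $\omega\chi$, we see that
$-i\omega\alpha_+$ are the coefficients of $\pa_\tau\Psi$. Hence
$\int\sum\omega^2|\alpha_+|^2d\omega=\|\pa_\tau\Psi\|_{L^2}^2$.

As $r\to r_+$, the function $\psi(\tau-r^*,r,\theta,\varphi-\Omega_Hr^*)$ tends to the trace of $\psi$ on $\mathcal H^+$.
Its coefficients are $e^{i\omega_+r^*}R$. The same argument identifies $-i\omega_+\beta_-$ with the
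coefficients of $\sqrt{r_+^2+a^2}\,K\psi|_{\mathcal H^+}$. Now (B) bounds the contributions of $\alpha_+$ and $\beta_-$,
and its time reverse bounds those of $\alpha_-$ and $\beta_+$.
\end{proof}

\section{Gaussian beams}

In this section we allow $|a|\le1$. Put $\kappa=|P|/(r^2+a^2)=|g(\dot\gamma,W)|$. The next proposition
applies Ralston's construction~\cite{ralston}, in the spirit of Sbierski~\cite{sbierski}.

\begin{proposition}\label{beam}
Let $\gamma\subset\mathcal D$ be a compact null geodesic segment on which $\dot r\ne0$, and let $r_0$ be the
radius of its past endpoint. Then
\[
\mathcal C(w)\gtrsim\int_\gamma\frac{\kappa(r)}{\kappa(r_0)}\big(w_1+v^2w_2+(1-v^2)w_3\big)\,dt .
\]
\end{proposition}

\begin{proof}
Translate $\gamma$ so that it starts on $\{t=0\}$, and extend it slightly. By~\cite{ralston} there are
approximate solutions
\[
\lambda^{-1/4}e^{i\lambda\Theta}\big(b_0+\lambda^{-1}b_1+\dots+\lambda^{-n}b_n\big),
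\]
supported in a thin tube around $\gamma$, with the following properties. On $\gamma$ we have
$d\Theta=\dot\gamma^\flat$ and $b_0\ne0$. The function ${\rm Im}\,\Theta$ is comparable to the squared distance from $\gamma$.
Finally, by taking the order of the construction high enough, the error in \eqref{wave} can be made
smaller than any given power of $\lambda^{-1}$ in any given Sobolev norm. By energy estimates on a bounded
time interval, we may assume that the exact solution $\psi_\lambda$ with the same data differs from the beam
by $O(\lambda^{-2})$ in $C^1$ on that interval.

By Laplace's method, on a hypersurface transversal to $\gamma$ the density $\lambda^2|\psi_\lambda|^2$ converges to a
positive point mass on $\gamma$. In quadratic expressions, $d\psi_\lambda$ may be replaced in the limit by
$i\lambda\psi_\lambda\dot\gamma^\flat$. Let $n_0$ be this mass on $\{t=0\}$, with respect to $dr^*dA$. Let $n(r)$ be the mass on a
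cylinder $\{r={\rm const}\}$ crossed by $\gamma$, with respect to $dt\,dA$. Conservation of the current
${\rm Im}(\overline{\psi_\lambda}\nabla\psi_\lambda)$ and the geodesic equations give
\[
n(r)\,|P(r)|\,v(r)=n_0\,\frac{\Delta\rho^2|\dot t|}{r^2+a^2}\bigg|_{t=0}\approx n_0|P(r_0)| .
\]
Furthermore $E[\psi_\lambda]\to2n_0|P(r_0)|\kappa(r_0)$ and, for each such $r$,
\[
\liminf_{\lambda\to\infty}\int\sum_iw_ie_i\,(r^2+a^2)\,dt\,dA\ge n(r)|P|\kappa\,\big(w_1+v^2w_2+(1-v^2)w_3\big).
\]
Integrate in $r^*$, and use Fatou's lemma and \eqref{speed}.
\end{proof}

\section{The estimates}\label{estsec}

\begin{theorem}\label{main}
Let $|a|<M$. There is a constant $C$, depending only on $a$ and $M$, such that for all nonnegative
measurable functions $w_1,w_2,w_3$ of $r$,
\[
C^{-1}\mathcal G(w)\le\sup_{\psi\neq0}\frac{I_w[\psi]}{E[\psi]}\le C\,\mathcal G(w).
\]
In particular, an estimate $I_w[\psi]\le{\rm const}\cdot E[\psi]$ holds if and only if $\mathcal G(w)<\infty$.
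\end{theorem}

\begin{proof}
The upper bound follows from \eqref{planch} and Propositions~\ref{weights} and~\ref{amp}. For the lower
bound, $\kappa\approx|k|$ is comparable to a constant along each null geodesic, by
Proposition~\ref{shape}(ii). A non-spherical null geodesic has at most two branches on which
$\dot r\ne0$. Exhaust each by compact segments and apply Proposition~\ref{beam}.
\end{proof}

Formula \eqref{geo} makes the criterion a family of one-dimensional integrals. For instance,
$\mathcal C(0,w_2,0)\approx\int w_2\,dr^*$. On Schwarzschild, with $U=(r-2M)/r^3$,
\[
\mathcal C(w_1,0,0)\approx\sup_{r_0>2M}\int_{\{U<U(r_0)\}}\frac{w_1\,dr^*}{\sqrt{1-U/U(r_0)}} .
\]

\begin{corollary}\label{dini}
Let $|a|<M$ and $\epsilon>0$. Let $\varpi:[0,\infty)\to[0,\infty)$ be bounded and nondecreasing. Then
\[
\int_{\mathcal D}\varpi\big({\rm dist}(r,\mathcal P)\big)
\Big(\frac{e_1}{(1+|r^*|)^{1+\epsilon}}+\frac{e_3}r\Big)d\nu\,dt\le{\rm const}\cdot E[\psi]
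\]
holds for all $\psi$ if and only if
\begin{equation}\label{dinicond}
\int_0^1\varpi(s)\,\frac{ds}s<\infty .
\end{equation}
Condition \eqref{dinicond} is necessary for each of the two terms separately.
\end{corollary}

\begin{proof}
Let $r_2=\max\mathcal P$, and take the triple of a spherical null geodesic at $r_2$. By \eqref{nondeg},
$1-h_0\approx(r-r_2)^2$ near $r_2$. So the finiteness of \eqref{geo} forces \eqref{dinicond}.

Conversely, assume \eqref{dinicond}. Constants may now depend on $\varpi$ and $\epsilon$. Enlarging $\varpi$, we may
assume that it is constant on $[1,\infty)$. For $H$ as in Proposition~\ref{shape}(iii), put $\eta=H_\sharp-H$ and
$\eta_0=H_\sharp-1$. For any fixed $C\ge1$,
\begin{equation}\label{diniint}
\int_{\{1/2\le H\le2\}}\frac{\varpi(C\sqrt\eta)}{\sqrt{|1-H|}}\,dz
\lesssim\int_0^8\frac{\varpi(C\sqrt\eta)\,d\eta}{\sqrt{\eta\,|\eta-\eta_0|}}\lesssim1 .
\end{equation}
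Indeed, \eqref{dinicond} bounds the part where $|\eta-\eta_0|\ge\eta/2$, and the rest is $\lesssim\sup\varpi$.

We must bound \eqref{geo}. By Fatou's lemma it suffices to consider generic triples with $L>0$, since
shifting and increasing $L$ show that these are dense. Both weights satisfy
$w_i\,dr^*\lesssim\varpi({\rm dist}(r,\mathcal P))\,dz$. On $\{h_0\le\frac12\}$ the first weight is integrable in $r^*$. On each
component of this set, $h_0=\sigma L/(p^2k^2)$ is comparable to a constant multiple of $\min(e^z,e^{-2z})$.
Hence $\int h_0\,dz\lesssim\sup h_0\le\frac12$ there, which takes care of the second weight.

On $\{\frac12\le h_0<1\}$ we use \eqref{diniint} with $H=h_0$. It is enough to show that
${\rm dist}(r,\mathcal P)\lesssim\sqrt\eta$ when $\eta<1$. In this case $\max h_0<2$, so $P$ has no zero and there is a
single window. We claim that there is $\tilde r\in\mathcal P$ with $h_0(\tilde r)\ge\min(1,\max h_0)$. If $\max h_0\le1$,
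increase $L$ until the maximum equals $1$. If $\max h_0>1$, apply \eqref{shift} with $\lambda P>0$, increasing
$|\lambda|$ until the maximum equals $1$. In both cases, the maximum point $\tilde r$ for the new triple is the
radius of a spherical null geodesic and has the stated property.

Now $h_0(\tilde r)\ge h_0(r)$. By Proposition~\ref{shape}(iii), both $r$ and $\tilde r$ are within $z$-distance
$\lesssim\sqrt{\eta(r)}$ of $r_\sharp$. As $\mathcal P$ is compact, $|r-\tilde r|\lesssim\sqrt{\eta(r)}$.
\end{proof}

When $a\ne0$, the weights in Corollary~\ref{dini} vanish on the whole interval $\mathcal P$. Inside $\mathcal P$ we have
the following estimates. Here $r_\sharp=r_\sharp(\omega,m,\ell)$ is the maximum point of $h$.

\begin{theorem}\label{micro}
Let $|a|<M$. Then
\[
\int\sum_{m,\ell}\ \sup_{r>r_+}\Big(|u'|^2+\frac{|u|^2}{(1+|r^*|)^2}+|k^4-V^2|^{1/2}|u|^2\Big)d\omega
\lesssim E[\psi].
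\]
If $\varpi$ is bounded, nonnegative and nondecreasing and satisfies \eqref{dinicond}, and if
$\mathcal K\subset(r_+,\infty)$ is compact, then
\[
\int\sum_{m,\ell}\int_{\mathcal K}\varpi(|r-r_\sharp|)\,(k^2+V)|u|^2\,dr\,d\omega\le C_{\varpi,\mathcal K}\,E[\psi].
\]
\end{theorem}

\begin{proof}
By Propositions~\ref{crude} and~\ref{sharp}, $(k^2+V)|u|^2\lesssim\mathcal A\max(1,|1-h|^{-1/2})$. Together with the
first two bounds of Proposition~\ref{crude}, this shows that the supremum is $\lesssim\mathcal A$. On
$\mathcal K\cap\{\frac12\le h\le2\}$ we have $|r-r_\sharp|\le C_{\mathcal K}\sqrt\eta$ whenever $\eta=h_\sharp-h<1$. So, enlarging $\varpi$ as
before, \eqref{diniint} bounds the integral over $\mathcal K$ by $C_{\varpi,\mathcal K}\mathcal A$. Now apply
Proposition~\ref{amp}.
\end{proof}

The corresponding frequency localised estimate in~\cite{partIII} has a weight which vanishes
quadratically at the trapped radius.

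\section{Comments}\label{comments}

It is natural to ask whether Theorem~\ref{main} extends to $|a|=M$ or to arbitrary weights. Both
extensions are false.

\begin{proposition}
If $a=M=1$ and $w=(0,\mathbf 1_{[3,4]},0)$, then $\mathcal G(w)<\infty$ and $\mathcal C(w)=\infty$.
\end{proposition}

\begin{proof}
Neither \eqref{speed} nor Proposition~\ref{shape}(i) uses $|a|<1$, so $\mathcal G(w)<\infty$. The triple $(1,2,1)$ is
admissible, with $P=r^2-1$ and $h_0=(r+1)^{-2}$. Apply Proposition~\ref{beam} to an outgoing geodesic with
these constants, running from $r_0$ to $4$. This gives $\mathcal C(w)\gtrsim1/\kappa(r_0)$, which tends to infinity as
$r_0\to1$.
\end{proof}

This says nothing about extremal estimates with a stronger norm on the data.

For general weights we use Cairo's counterexample to the Mizohata--Takeuchi
conjecture~\cite[Theorem~1.2]{cairo}. For the sphere $\mathbb S^2\subset\mathbb R^3$, it provides for each $n$ a
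function $F$ with $\|F\|_{L^2(\mathbb S^2)}=1$ and a weight $w_0\ge0$ such that
\[
\int_{\mathbb R^3}|\widehat{F\,dA}|^2w_0\ge n,\qquad \int_\ell w_0\le1\quad\text{for every line }\ell .
\]

\begin{proposition}
For each $|a|<M$ there is a stationary weight $w(r,\theta,\varphi)\ge0$ such that $\int_\gamma w\,dt$ is bounded over
all null geodesics, but $\sup_\psi E[\psi]^{-1}\int_{\mathcal D}w\,e_1\,d\nu\,dt=\infty$.
\end{proposition}

\begin{proof}
After truncation and mollification we may take $w_0\in C_c^\infty$ and $F$ smooth, at the cost of replacing $n$
by $n/2$. Let $\chi\in C_c^\infty(\mathbb R)$ have $\|\chi\|_{L^2}=1$ and be supported close enough to $1$. The Minkowski solution
\[
\psi_0(t,\mathbf y)=\int\chi(\lambda)e^{-i\lambda t}\,\widehat{F\,dA}(\lambda\mathbf y)\,d\lambda
\]
has energy $\approx1$, and $\int w_0|\pa_t\psi_0|^2\,d\mathbf y\,dt\gtrsim n$ by Plancherel's theorem. By approximation, the
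same holds for a solution with smooth compactly supported data, with $t$ restricted to a bounded interval.

Take the point of the axis with $r=5$. Choose spatial coordinates $\mathbf y$ centred there such that, at
$\mathbf y=0$, the metric is $-c^2dt^2+|d\mathbf y|^2$. At that point $W=\pa_t$. Put $w_\epsilon=\epsilon^{-1}w_0(\mathbf y/\epsilon)$. After
rescaling by $\epsilon$, the metric converges smoothly on compact sets to the Minkowski metric. The solutions with
the rescaled data converge accordingly. For small $\epsilon$ they satisfy $\int w_\epsilon e_1\,d\nu\,dt\gtrsim nE$.

Since $5\notin\mathcal P$, compactness gives $|dr/dt|+|d^2r/dt^2|\gtrsim1$ for null geodesics near $r=5$. So each of the at
most two monotone branches of a geodesic spends time $O(\sqrt\epsilon)$ in a shell $|r-5|=O(\epsilon)$ containing
${\rm supp}\,w_\epsilon$. During this time its velocity changes by $O(\sqrt\epsilon)$. Thus the branch meets ${\rm supp}\,w_\epsilon$
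only within a time interval of length $O(\epsilon)$, on which it stays within $O(\epsilon^2)$ of a straight line. It
follows that $\sup_\gamma\int_\gamma w_\epsilon\,dt\lesssim1$ for small $\epsilon$, with a constant independent of $n$.

Let $w^{(j)}$ be the weight so obtained for $n=4^j$, and take $w=\sum_j2^{-j}w^{(j)}$.
\end{proof}

Finally, we note two limitations. We have treated only the homogeneous equation, whereas~\cite{mmtt}
also allows a source term. Our proof also depends on separation of variables, so it does not share the
robustness of the currents in~\cite{note,hmv,hk}. What it determines is the class of radially weighted
estimates in terms of $E$ that any method can achieve.

\end{document}
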